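\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cfon}{\textsc{Open CF-Coloring}}
\newcommand{\cfcn}{\textsc{Closed CF-Coloring}}
\newcommand{\cw}{\mathrm{cw}}
\newcommand{\lcw}{\mathrm{lcw}}
\newcommand{\rw}{\mathrm{rw}}
\newcommand{\lrw}{\mathrm{lrw}}

\title{Conflict-Free Coloring is FPT for Clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a graph is conflict-free if the neighborhood of every vertex
contains some color exactly once. For both open and closed neighborhoods, finding
such a coloring is known to be fixed-parameter tractable (FPT) parameterized by
clique-width together with the number of colors. However, graphs of clique-width
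three can require arbitrarily many colors. Bhyravarapu, Hartmann, Hoang,
Kalyanasundaram, and Reddy (Algorithmica 2024) asked whether the problem is FPT
parameterized by clique-width alone.

We answer this question positively. Given a clique-width expression with $w$
labels, we solve the open version in time $2^{2^{O(w)}}n^{O(1)}$, and we prove
that the double-exponential dependence is necessary under the Exponential Time
Hypothesis (ETH). Two closely related problems turn out to be much easier. For
linear clique-width the dependence drops to $2^{O(w^2)}$, which is again optimal
under the ETH. For closed neighborhoods and general clique-width it drops to
$2^{O(w^4)}$. The last result follows from a combinatorial theorem: for closed
neighborhoods, $O(w\sqrt{\log n})$ colors always suffice. This is tight for every
fixed $w\ge3$.
\end{abstract}

\noindent\textbf{Key words.} Clique-width, Linear clique-width, Rank-width,
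Conflict-free coloring

\section{Introduction}

Clique-width is the standard extension of treewidth to dense graphs, and coloring
problems are a standard test of its algorithmic power. When the number of colors
is a second parameter, most of these problems are FPT, because they can be
expressed in MSO$_1$ logic \cite{CMR00}. When the number of colors is
unrestricted, this argument fails, and ordinary \textsc{Coloring} becomes
W[1]-hard \cite{FGLS10}.

Conflict-free coloring is a well-studied variant for which the unrestricted case
has remained open. We show that it is FPT parameterized by clique-width. We also
show that its parameter dependence is sensitive to two seemingly minor choices:
whether the decomposition may branch, and whether a vertex counts as its own
neighbor.

\subparagraph*{Conflict-Free Coloring}
Conflict-free colorings were introduced by Even, Lotker, Ron, and Smorodinsky
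\cite{ELRS03} to model frequency assignment. In \cfon\ we are given a graph and an
integer $k$, and we seek a $k$-coloring in which every open neighborhood contains
some color exactly once. The coloring need not be proper. \cfcn\ is the same
problem for closed neighborhoods. Each problem has a \emph{full} version and a
\emph{partial} version, in which vertices may stay uncolored. All four are
NP-complete \cite{Abel18,GR15}.

The work closest to ours is that of Bhyravarapu, Hartmann, Hoang,
Kalyanasundaram, and Reddy \cite{BHHKR24}. For graphs given with a $w$-expression,
its conference version solved all four problems in time $2^{O(w3^k)}n^{O(1)}$. The
journal version derives the bound $2^{O(wk^2)}n^{O(1)}$ from a meta-theorem of
Bergougnoux, Dreier, and Jaffke \cite{BDJ23}. It also constructs graphs of
clique-width three that need arbitrarily many colors, and asks whether there is an
FPT algorithm for the parameter $w$ alone. For open neighborhoods it lists the
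complexity as unknown even on distance-hereditary graphs, whose clique-width is at
most three.

\subparagraph*{Our results}
Table~\ref{tab} summarizes our results, all of which hold for both full and
partial colorings.

\begin{enumerate}
\item We show that both problems are FPT parameterized by clique-width, with
running time $2^{2^{O(w)}}n^{O(1)}$ (Theorem~\ref{thm:cw}). In particular, \cfon\
is in P for distance-hereditary graphs. We prove that $O(w\log n)$ colors always
suffice, and combine this with a dynamic program whose table size is polynomial in
$k$ for fixed $w$.

\item We show that graphs of linear clique-width $w$ need at most $4w+1$ colors.
This gives running time $2^{O(w^2)}n^{O(1)}$ (Theorem~\ref{thm:lcw}).

\item We show that for closed neighborhoods $O(w\sqrt{\log n})$ colors suffice
(Theorem~\ref{thm:sqrt}), which matches a construction of \cite{BHHKR24} for every
fixed $w\ge3$. As a result, \cfcn\ can be solved in time $2^{O(w^4)}n^{O(1)}$
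(Theorem~\ref{thm:closed}).

\item We show that under the ETH both of our algorithms for \cfon\ have
essentially optimal parameter dependence, even on bipartite graphs
(Theorem~\ref{thm:lb}). For \cfcn\ we rule out a dependence of $2^{o(w^2)}$
(Theorem~\ref{thm:lbclosed}).
\end{enumerate}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lllll}
\hline
Neighborhoods & Parameter $w$ & Colors needed & Algorithm & Excluded by ETH\\
\hline
Open & Clique-width & $O(w\log n)$ & $2^{2^{O(w)}}$ & $2^{2^{o(w)}}$\\
Open & Linear clique-width & $O(w)$ & $2^{O(w^2)}$ & $2^{o(w^2)}$\\
Closed & Clique-width & $O(w\sqrt{\log n})$ & $2^{O(w^4)}$ & $2^{o(w^2)}$\\
\hline
\end{tabular}
\caption{Summary of results. Running times omit polynomial factors and assume
that a $w$-expression is given.}\label{tab}
\end{table}

\subparagraph*{Other related work}
Pach and Tardos \cite{PT09} proved that $O(\log^2 n)$ colors suffice for the
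closed neighborhoods of any graph, and Glebov, Szab\'o, and Tardos \cite{GST14}
showed that this is tight. Open neighborhoods may need $\Omega(\sqrt n)$ colors,
as in a subdivided clique. Conflict-free coloring is FPT for treewidth
\cite{BKP21}, neighborhood diversity \cite{GR15}, and distance to cluster
\cite{Reddy18}, all of which are less general than clique-width. It is in XP for
the mim-width of a given decomposition plus the number of colors
\cite{BDJ23,GM24}.

Our proofs use several known techniques. The dynamic program combines truncated
neighbor counts, as used by Bui-Xuan, Telle, and Vatshelle \cite{BTV13} and by
Gonzalez and Mann \cite{GM24}, with the counting of color classes by type, as used
by Kobler and Rotics \cite{KR03}. In our reduction we use an encoding that
Belmonte, Kim, Lampis, Mitsou, and Otachi \cite{BKLMO22} applied to
\textsc{Grundy Coloring}: a recursive gadget of exponential size forces
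logarithmically many colors, and each pair of colors $\{2j-1,2j\}$ stores one bit.
Storing information in the set of colors of a label class appears in the work of
Lampis \cite{Lampis20}. Using subsets of labels to tell exponentially many objects
apart underlies the lower bound for \textsc{Coloring} of Fomin et
al.~\cite{FGLSZ19}.

\section{Definitions and Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $\log$ is the base-two logarithm. Throughout,
$G=(V,E)$ is a simple graph on $n$ vertices. The open and closed neighborhoods of
a vertex $v$ are $N(v)$ and $N[v]$.

\begin{definition}
A \emph{partial $k$-coloring} assigns colors from $[k]$ to some of the vertices.
It is \emph{full} if it colors all of them. A set of vertices is \emph{served} if
some color appears in it exactly once. We let $\chi_{ON}(G)$ and $\chi^*_{ON}(G)$
be the least $k$ such that some full, respectively partial, $k$-coloring serves
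$N(v)$ for all $v\in V$. The numbers $\chi_{CN}(G)$ and $\chi^*_{CN}(G)$ are
defined in the same way using $N[v]$.
\end{definition}

Giving one new color to all uncolored vertices shows that
$\chi^*\le\chi\le\chi^*+1$ in both cases. A graph with an isolated vertex is a
no-instance of \cfon, so for open neighborhoods we assume that there are no
isolated vertices.

A \emph{$w$-expression} builds a graph with vertex labels from $[w]$ using four
operations: creating a labeled vertex, taking a disjoint union, adding all edges
between two distinct label classes, and renaming one label to another. It is
\emph{linear} if in every union one operand is a single vertex. The clique-width
$\cw(G)$ and the linear clique-width $\lcw(G)$ are the least $w$ for which $G$ has
such an expression. As usual, we assume that given expressions have polynomial
length and that $k,w\le n$.

Our combinatorial bounds hold for rank-width, which is never larger than
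clique-width. For $A\subseteq V$, let $\rho(A)$ be the rank over $\mathrm{GF}(2)$
of the submatrix of the adjacency matrix with rows $A$ and columns
$V\setminus A$. We have $\rho(A)=\rho(V\setminus A)$ and
$\rho(A\cup B)\le\rho(A)+\rho(B)$.

\begin{definition}
A \emph{decomposition tree} is a rooted binary tree with leaf set $V$. We write
$V_t$ for the set of leaves below a node $t$. The \emph{rank-width} $\rw(G)$ is
the minimum of $\max_t\rho(V_t)$ over all decomposition trees. The \emph{width} of
an ordered partition $(P_1,\dots,P_m)$ of $V$ is
$\max_{g\in[m]}\rho(P_1\cup\dots\cup P_g)$. The \emph{linear rank-width} $\lrw(G)$
is the minimum width of an ordered partition into singletons.
\end{definition}

The unions of a $w$-expression form a decomposition tree. Two vertices that have
the same label at a node $t$ have the same neighbors outside $V_t$. Hence
$\rw(G)\le\cw(G)$, and in the same way $\lrw(G)\le\lcw(G)$. Rank-width does not
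increase when we pass to an induced subgraph.

The ETH \cite{IP01} states that there is a $\delta>0$ such that \textsc{3-SAT} on
$N$ variables cannot be solved in time $O(2^{\delta N})$.

\section{FPT for Clique-width}\label{sec:cw}

In this section we prove our main algorithmic result. We first bound the number of
colors by $O(w\log n)$. We then give an algorithm whose running time is
$(k+1)^{f(w)}n^{O(1)}$. Since $(\log n)^{f(w)}$ is an FPT function, the two steps
together suffice.

\subsection{Bounding the number of colors}

The next lemma is used in all our upper bounds. Its proof repeats a step familiar
from the conflict-free coloring of interval graphs \cite{FK18}: choose a minimal
cover by intervals and color it alternately with two colors. The point is that
every repetition lowers a rank at all remaining cuts simultaneously. Property
(iii) will be needed only in Section~\ref{sec:closed}.

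\begin{lemma}\label{lem:cover}
Let $(P_1,\dots,P_m)$ be an ordered partition of $V$ of width at most $d$. There
is a partial $4d$-coloring with the following properties, where $U$ is the set of
vertices that have no colored neighbor.
\begin{enumerate}
\item[(i)] Every $v\in U$ is uncolored and has all its neighbors in its own part.
\item[(ii)] Every $v\notin U$ has a colored neighbor $s(v)$ whose color appears
exactly once in $N[v]$.
\item[(iii)] For every part $P$, the vertices $s(v)$ with $v\in P\setminus U$ use
at most $4\rho(P)$ colors.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Construction.} Let $\pi(v)$ be the index of the part containing $v$, and
let $L_g=P_1\cup\dots\cup P_g$. We color in $2d$ rounds. Let $U_i$ be the set of
vertices with no colored neighbor at the start of round $i$, so that $U_1=V$ and
$U_{2d+1}=U$.

For $x\in V$, let $I_i(x)$ be the smallest interval of integers that contains
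$\pi(x)$ and all $\pi(v)$ with $v\in N(x)\cap U_i$. We say that $x$ \emph{spans}
$g\in[m-1]$ in round $i$ if $g,g+1\in I_i(x)$. Equivalently, $x$ has a neighbor in
$U_i$ on the opposite side of the cut $(L_g,V\setminus L_g)$. A vertex that is
already colored has no neighbor in $U_i$, so it spans nothing.

Let $S_i$ be an inclusion-minimal set of vertices which together span every index
that is spanned by some vertex in round $i$. By minimality, each member of $S_i$
spans an index that no other member spans. Write $S_i=\{x_1,\dots,x_p\}$, ordered
so that these private indices satisfy $g_1<\dots<g_p$. We give $x_a$ color $2i-1$
if $a$ is odd and color $2i$ if $a$ is even.

Since $x_a$ spans $g_a$ but not $g_{a+1}$, we have $\max I_i(x_a)\le g_{a+1}$.
Similarly, $\min I_i(x_b)>g_{b-1}$. Hence $I_i(x_a)$ and $I_i(x_b)$ are disjoint
when $b\ge a+2$. In particular, vertices of the same color have disjoint
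intervals.

\textbf{Property (ii).} If $v\notin U$, then $v\in U_i\setminus U_{i+1}$ for some
$i$. Let $s(v)$ be any neighbor of $v$ in $S_i$. Every $y\in N[v]\cap S_i$
satisfies $\pi(v)\in I_i(y)$, so these vertices have pairwise distinct colors.
Other rounds use other colors, and (ii) follows.

\textbf{Property (i).} For $A\subseteq V$, let $\rho_i(A)$ be the rank of the
adjacency submatrix with rows $A$ and columns $U_i\setminus A$. It is
non-increasing in $i$, and $\rho_1(A)=\rho(A)$. We claim that
\begin{equation}\label{eq:drop}
\text{if some $x\in S_i\cap A$ has a neighbor in $U_i\setminus A$, then }
\rho_{i+1}(A)<\rho_i(A).
\end{equation}
Indeed, deleting the columns outside $U_{i+1}$ is a linear map from the old row
space onto the new one, and it sends the non-zero row of $x$ to zero.

Fix $g\in[m-1]$. The sum $\rho_i(L_g)+\rho_i(V\setminus L_g)$ is initially at most
$2d$. Whenever it is positive, some vertex spans $g$. Then some member of $S_i$
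spans $g$, and the sum decreases by \eqref{eq:drop}. After $2d$ rounds the sum is
therefore zero for every $g$, which means that no vertex of $U$ has a neighbor in
another part. Every colored vertex spanned some index, so it has a neighbor in
another part and does not belong to $U$.

\textbf{Property (iii).} Consider a round $i$ for which there is a vertex
$v\in P\cap(U_i\setminus U_{i+1})$. If $s(v)\notin P$, then
$\rho_i(V\setminus P)$ decreases by \eqref{eq:drop}. If $s(v)\in P$, then $s(v)$
has a neighbor in $U_i\setminus P$ because it spans some index, and so $\rho_i(P)$
decreases. There are thus at most $2\rho(P)$ such rounds, and each uses at most
two colors.
\end{proof}

To apply Lemma~\ref{lem:cover} we need partitions of small width. They come from a
standard balancing argument, in the spirit of \cite{CK07}, which we include for
completeness.

\begin{lemma}\label{lem:partition}
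Let $\rw(G)\le r$ and let $s\ge1$ be an integer. Then $V$ has an ordered partition
of width at most $8rs$ in which every part $P$ satisfies $\rho(P)\le2r$ and
$|P|\le\max\{1,n/2^s\}$.
\end{lemma}

\begin{proof}
Let $T$ be a decomposition tree with $\rho(V_t)\le r$ for all $t$. An edge of $T$
\emph{exits} a connected subgraph $R$ of $T$ if it has exactly one end in $R$. We
call $R$ a \emph{region} if at most two edges exit it, and we write $V_R$ for the
set of leaves of $T$ in $R$. For a region, $V\setminus V_R$ is a union of at most
two sets of the form $V_t$ or $V\setminus V_t$. Hence $\rho(V_R)\le2r$.

We claim that if $|V_R|\ge2$, then $V_R$ can be partitioned into at most five sets
$V_{R'}$, where each $R'$ is a region and $|V_{R'}|\le|V_R|/2$. Let $z$ be a
lowest node of $R$ that has more than half of $V_R$ below it. Then $z$ is not a
leaf, and each of the at most three components of $R-z$ contains at most half of
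$V_R$. Each component is exited by one edge to $z$ and by some of the edges that
exit $R$. So all components are regions, except possibly one component $R^*$ with
three exiting edges. In that case, let $z^*$ be the node of $R^*$ at which these
three edges lie in three different branches of $T$. The node $z^*$ is not a leaf,
and $R^*-z^*$ has at most three components, all of which are regions. This proves
the claim.

Starting from $R=T$, we apply the claim recursively to depth $s$, discarding empty
sets and stopping at singletons. The final sets have the required size and rank.
We order them from left to right in the recursion tree. The union of the parts
that precede a part $P$ is the union of the left siblings of $P$ and of its
ancestors. There are at most $4s$ such siblings, each with $\rho\le2r$, so the
width is at most $8rs$.
\end{proof}

\begin{lemma}\label{lem:bounds}
If $G$ has no isolated vertices, then $\chi^*_{ON}(G)$ and $\chi^*_{CN}(G)$ are
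both at most $\min\{4\,\lrw(G),\ 32\,\rw(G)\lceil\log n\rceil\}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cover} to an optimal ordered partition into singletons. By
(i) the set $U$ is empty, and by (ii) all open and all closed neighborhoods are
served. This gives the first bound. Lemma~\ref{lem:partition} with
$s=\lceil\log n\rceil$ shows that $\lrw(G)\le8\,\rw(G)\lceil\log n\rceil$, which
gives the second.
\end{proof}

For closed neighborhoods, an isolated vertex is served as soon as it is colored,
so our algorithms may delete such vertices.

\subsection{Dynamic programming up to symmetry}

Each label class records how often each color appears in it, and how often its
vertices will see that color later. Counting up to two is enough. Since colors are
interchangeable, we only need the number of colors that have each possible record.

\begin{lemma}\label{lem:dp}
Given a $w$-expression of $G$, the full and partial versions of \cfon\ and \cfcn\
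can be solved in time $\min\{27^{wk},(k+1)^{27^w}\}\cdot n^{O(1)}$.
\end{lemma}

\begin{proof}
We describe the open case. For the closed case, replace $N(v)$ by $N[v]$.
``Coloring'' means full or partial coloring, according to the problem.

Let $T$ be the decomposition tree of the expression. For a node $t$, let
$\mathcal C_t$ be the partition of $V_t$ into classes of vertices with the same
neighbors outside $V_t$. Then $|\mathcal C_t|\le w$. A \emph{state} at $t$ is a
pair of functions $\alpha,\beta:\mathcal C_t\times[k]\to\{0,1,2\}$. It is
\emph{feasible} if there is a $k$-coloring $c$ of $V_t$ such that for every
$C\in\mathcal C_t$:
\begin{itemize}
\item $\alpha(C,j)=\min\{2,|C\cap c^{-1}(j)|\}$ for all $j\in[k]$;
\item for every $v\in C$ there is a $j\in[k]$ with
$|N(v)\cap V_t\cap c^{-1}(j)|+\beta(C,j)=1$.
\end{itemize}
The instance is positive exactly when some state with $\beta\equiv0$ is feasible
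at the root. At a leaf we check feasibility directly.

Let $t$ have children $t_1,t_2$. Every class of a child is contained in a class of
$t$. Two classes $D,D'$ of different children are joined either by no edges or by
all edges, and in the latter case we write $D\sim D'$. Consider a \emph{triple}
$(\alpha_1,\alpha_2,\beta)$, where $\alpha_a$ is the first component of a state at
$t_a$ and $\beta$ is the second component of a state at $t$. For
$C\in\mathcal C_t$, $a\in\{1,2\}$, and $D\in\mathcal C_{t_a}$ with
$D\subseteq C$, define
\begin{align*}
\alpha(C,j)&=\min\Big\{2,\ \sum_{b=1}^2\
\sum_{D'\in\mathcal C_{t_b},\,D'\subseteq C}\alpha_b(D',j)\Big\},\\
\beta_a(D,j)&=\min\Big\{2,\ \beta(C,j)+
\sum_{D'\in\mathcal C_{t_{3-a}},\,D'\sim D}\alpha_{3-a}(D',j)\Big\}.
\end{align*}
A state $(\alpha,\beta)$ is feasible at $t$ if and only if it arises from a triple
for which both $(\alpha_1,\beta_1)$ and $(\alpha_2,\beta_2)$ are feasible. To see
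this, restrict a coloring of $V_t$ to the two children, or conversely take the
union of two colorings. The neighbors of $v\in D$ in $V_{t_{3-a}}$ are exactly the
classes $D'\sim D$, and truncating at two does not affect whether a sum of
non-negative integers equals one.

We view a state or a triple as a sequence of $k$ \emph{columns}, one per color.
Permuting the columns of a state preserves feasibility, so we store only the
feasible states whose columns are sorted. Permuting the columns of a triple
permutes the columns of its three derived states in the same way. It is therefore
enough to enumerate the triples with sorted columns. For each of them, we compute
and sort the three states, look up the two child states, and store the parent
state if both are present.

A column of a triple has at most $q=27^w$ possible values. Sorted triples
correspond to multisets of $k$ such values, so there are at most
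$\min\{q^k,(k+1)^q\}$ of them. The same bound holds for the sorted states at a
leaf. Each can be generated and processed in polynomial time.
\end{proof}

\begin{theorem}\label{thm:cw}
The full and partial versions of \cfon\ and \cfcn\ are FPT parameterized by
clique-width. Given a $w$-expression, they can be solved in time
$2^{2^{O(w)}}n^{O(1)}$.
\end{theorem}

\begin{proof}
We may assume that $n\ge2$ and that there are no isolated vertices. If
$k>32w\lceil\log n\rceil$, we accept by Lemma~\ref{lem:bounds}. Otherwise
$k+1=O(w\ln n)$, and we apply Lemma~\ref{lem:dp}. Let $q=27^w$. Since
$(\ln n)^q/q!\le e^{\ln n}=n$, we have
\[
(k+1)^q\le O(w)^q\cdot q!\cdot n=2^{2^{O(w)}}n.
\]
If no expression is given, we first run the algorithm of Oum and Seymour
\cite{OS06}, which computes an expression with $2^{O(\cw(G))}$ labels in FPT time.
\end{proof}

\section{A Faster Algorithm for Linear Clique-width}

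For linear clique-width, the first bound of Lemma~\ref{lem:bounds} does not depend
on $n$. We can therefore use the other estimate of Lemma~\ref{lem:dp}.

\begin{theorem}\label{thm:lcw}
Given a linear $w$-expression, the full and partial versions of \cfon\ and \cfcn\
can be solved in time $2^{O(w^2)}n^{O(1)}$.
\end{theorem}

\begin{proof}
We may again assume that there are no isolated vertices. We have $\lrw(G)\le w$,
so we accept if $k>4w$. Otherwise Lemma~\ref{lem:dp} takes time
$27^{4w^2}n^{O(1)}$.
\end{proof}

\section{A Faster Algorithm for Closed Neighborhoods}\label{sec:closed}

For open neighborhoods, $\Omega(\log n)$ colors can be necessary at clique-width
three \cite{BHHKR24}. In this section we show that closed neighborhoods need
asymptotically fewer.

The idea is to apply Lemma~\ref{lem:cover} to a partition with large parts, and
then recurse on the vertices of $U$ in each part. This may create isolated
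vertices, which is why the argument requires closed neighborhoods. By property
(iii), a recursive call can reuse all but $O(r)$ of the colors. We therefore pay
$O(rs)$ colors once, and only $O(r)$ more each time the graph shrinks by a factor
of $2^s$.

\begin{lemma}\label{lem:recursion}
Let $r,s\ge1$ and $t\ge0$ be integers. If $\rw(G)\le r$ and $n\le2^{st}$, then
$\chi^*_{CN}(G)\le32rs+8rt$.
\end{lemma}

\begin{proof}
We use induction on $t$. If $t=0$, there is at most one vertex, and we give it
color $1$.

Let $t\ge1$ and $K=32rs+8rt$. In a first stage, we apply Lemma~\ref{lem:cover} to
the partition of Lemma~\ref{lem:partition}. This uses colors from $[32rs]$. For a
part $P$, let $X_P$ be the set of colors of the vertices $s(v)$ with
$v\in P\setminus U$. By (iii) we have $|X_P|\le8r$.

Each graph $G[P\cap U]$ has rank-width at most $r$ and at most $2^{s(t-1)}$
vertices, and $[K]\setminus X_P$ contains at least $32rs+8r(t-1)$ colors. In a
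second stage, we use the inductive hypothesis to serve all closed neighborhoods of
$G[P\cap U]$ with colors from $[K]\setminus X_P$. By (i), no vertex is colored in
both stages. It remains to check that $N[v]$ is served in $G$ for every part $P$
and every $v\in P$.

Suppose that $v\in U$. By (i) and the definition of $U$, the set $N[v]$ is
contained in $P$ and has no vertex colored in the first stage. Its colored
vertices are thus exactly those of the closed neighborhood of $v$ in
$G[P\cap U]$, which is served.

Suppose that $v\notin U$. After the first stage, the color of $s(v)$ appears
exactly once in $N[v]$, and it belongs to $X_P$. A vertex $y\in N[v]$ that is
colored in the second stage lies in $U$ and is adjacent to $v$. By (i) it lies in
$P$, so its color is not in $X_P$. Hence the color of $s(v)$ remains unique.
\end{proof}

Taking $s=t=\lceil\sqrt{\log n}\,\rceil$ gives the following bound.

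\begin{theorem}\label{thm:sqrt}
If $n\ge2$ and $\rw(G)\le r$, where $r\ge1$, then
$\chi^*_{CN}(G)\le40r\lceil\sqrt{\log n}\,\rceil$.
\end{theorem}

The dependence on $n$ is optimal, by the following known construction.

\begin{lemma}[\cite{BHHKR24}]\label{lem:known}
There are explicit graphs $G_2,G_3,\dots$, with explicit $3$-expressions, such
that $\chi_{CN}(G_k)\ge k$, $|V(G_2)|=2$, and
$|V(G_{k+1})|=2^k+2(2^k-1)|V(G_k)|$.
\end{lemma}

The graph $G_k$ has $2^{\Theta(k^2)}$ vertices, so it needs
$\Omega(\sqrt{\log n})$ colors. (The introduction of \cite{BHHKR24} quotes the
bound $\Omega(\log n)$ without distinguishing the two kinds of neighborhoods. By
Theorem~\ref{thm:sqrt}, that bound applies only to open ones.)

\begin{theorem}\label{thm:closed}
Given a $w$-expression, the full and partial versions of \cfcn\ can be solved in
time $2^{O(w^4)}n^{O(1)}$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:sqrt} we accept if $k>40w\lceil\sqrt{\log n}\,\rceil$.
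Otherwise Lemma~\ref{lem:dp} takes time $2^{O(w^2\sqrt{\log n})}n^{O(1)}$, and
$w^2\sqrt{\log n}\le w^4+\log n$.
\end{proof}

\section{ETH Lower Bounds}\label{sec:lb}

In this section we show that Theorems~\ref{thm:cw} and~\ref{thm:lcw} are
essentially optimal for \cfon. Both lower bounds come from one reduction from
\textsc{3-SAT}. They differ only in a gadget, the \emph{palette}, which lets us
refer to each of the $k$ colors individually. One palette is linear and uses
$O(k)$ labels. The other branches and has exponential size, but uses only
$O(\log k)$ labels.

\subsection{From hypergraphs to graphs}

It is convenient to work with hypergraphs, whose elements we call \emph{points}.
Repeated hyperedges are allowed. A coloring of all points is \emph{conflict-free}
if it serves every hyperedge.

\begin{definition}
A \emph{$p$-construction} builds a hypergraph whose points have labels from $[p]$.
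It starts from empty hypergraphs and uses four operations: adding a labeled point,
adding a hyperedge equal to a union of current label classes, renaming one label
to another, and taking a disjoint union. It is \emph{linear} if it uses no
disjoint unions.
\end{definition}

For a hypergraph $H$, let $G(H)$ be its incidence graph with a new pendant vertex
attached to every point. This graph is bipartite.

\begin{lemma}\label{lem:graph}
For $k\ge2$, the following are equivalent: $H$ has a conflict-free $k$-coloring;
$\chi_{ON}(G(H))\le k$; $\chi^*_{ON}(G(H))\le k$. Moreover, a (linear)
$p$-construction of $H$ can be turned in polynomial time into a (linear)
$(p+3)$-expression of $G(H)$.
\end{lemma}

\begin{proof}
Given a conflict-free coloring of $H$, give color $1$ to the pendant vertices and
color $2$ to the hyperedge vertices. Every point then sees color $1$ exactly once,
and all other neighborhoods are served by the points. Conversely, a partial
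coloring that serves all open neighborhoods must color every point, because of the
pendant vertices, and it serves every hyperedge.

For the expression we use two temporary labels and a junk label. To add a point,
we create it and its pendant vertex with the two temporary labels, join them, and
rename them to the label of the point and to junk, respectively. To add a
hyperedge, we create its vertex with a temporary label, join it to the relevant
label classes, and rename it to junk. Renamings and unions are unchanged.
\end{proof}

\subsection{Palettes}

\begin{definition}
Consider a hypergraph with distinguished sets of points $F_1,\dots,F_k$. A
$k$-coloring is \emph{normal} if, for each $j\in[k]$, the set $F_j$ avoids color
$j$ and contains every other color at least twice. The hypergraph is a
\emph{$k$-palette} if it has a conflict-free $k$-coloring, and every such coloring
can be made normal by permuting the colors. The palette has \emph{(linear) width
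$p$} if it has a (linear) $p$-construction at the end of which each $F_j$ is a
union of label classes.
\end{definition}

\begin{lemma}\label{lem:palette1}
For every $k\ge2$, a $k$-palette of linear width $2k$ can be constructed in time
polynomial in $k$.
\end{lemma}

\begin{proof}
Take $k$ disjoint pairs of points $Q_1,\dots,Q_k$, and give every point its own
label. Add a hyperedge $\{x,y\}$ whenever $x$ and $y$ lie in different pairs. A
$k$-coloring is conflict-free exactly when the pairs have disjoint color sets,
that is, when they are monochromatic with distinct colors. We set
$F_j=\bigcup_{i\ne j}Q_i$.
\end{proof}

With few labels we cannot compare $k$ sets pairwise. We will instead force their
colors to be distinct by recursion.

\begin{definition}
Fix $h\ge1$ and let $H_0$ be the empty hypergraph. For $j\ge1$, the hypergraph
$H_j$ consists of three disjoint copies of $H_{j-1}$, with point sets
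$Y_1,Y_2,Y_3$, and a set $Q$ of $2h$ new points, called its \emph{top}. For every
$x\in Q$ and every $I\subseteq[3]$ with $|I|\ge2$, we add the hyperedge
$\{x\}\cup\bigcup_{a\in I}Y_a$.
\end{definition}

\begin{lemma}\label{lem:rigid}
For $j\ge1$, the hypergraph $H_j$ has a conflict-free $j$-coloring. Every
conflict-free coloring of $H_j$ uses at least $j$ colors. If it uses exactly $j$,
then the top is monochromatic and its color appears nowhere else.
\end{lemma}

\begin{proof}
We use induction on $j$, noting that $H_0$ uses no colors. For the first
statement, color the three copies with $[j-1]$ and the top with $j$. Every new
hyperedge contains exactly one point of the top.

Now take any conflict-free coloring and fix $x_0\in Q$. Let $\gamma$ be a color
that appears exactly once in $\{x_0\}\cup Y_1\cup Y_2\cup Y_3$. It is absent from
two of the copies, say $Y_1$ and $Y_2$. Each copy uses at least $j-1$ colors, so
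at least $j$ colors are used in total.

Suppose that exactly $j$ are used. Then $Y_1$ and $Y_2$ both contain every used
color other than $\gamma$. For each $x\in Q$, the hyperedge
$\{x\}\cup Y_1\cup Y_2$ can thus be served only if $x$ has color $\gamma$. In
particular $x_0$ has color $\gamma$, and so $\gamma$ is also absent from $Y_3$.
\end{proof}

\begin{lemma}\label{lem:palette2}
For every $k\ge2$, a $k$-palette of width $4\lceil\log k\rceil+3$ can be
constructed in time $2^{O(k)}$.
\end{lemma}

\begin{proof}
\textbf{Construction.} Let $h=\lceil\log k\rceil$. The palette is $H_k$, which has
$h(3^k-1)$ points and four times as many hyperedges. By repeatedly passing to the
first of the three copies, we obtain nested copies of $H_k,H_{k-1},\dots,H_1$,
which we call the \emph{spine}. Let $Q_j$ be the top of the spine copy of $H_j$.

Assign distinct strings $\sigma(1),\dots,\sigma(k)\in\{0,1\}^h$ to the colors. We
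distribute the points of $Q_1,\dots,Q_k$ into $2h$ disjoint \emph{address sets}
$A_{b,0},A_{b,1}$, $b\in[h]$, by placing two points of $Q_j$ into
$A_{b,\sigma(j)_b}$ for each $b$. Define
\[
F_j=\bigcup_{b\in[h]}A_{b,\,1-\sigma(j)_b}.
\]
This set contains no point of $Q_j$. For $i\ne j$ it contains at least two points
of $Q_i$, because $\sigma(i)$ and $\sigma(j)$ differ in some bit.

\textbf{Correctness.} By Lemma~\ref{lem:rigid} a conflict-free $k$-coloring
exists. In any such coloring, $Q_k$ is monochromatic and the spine copy of
$H_{k-1}$ uses exactly the other $k-1$ colors. Repeating this argument along the
spine shows that $Q_1,\dots,Q_k$ are monochromatic with distinct colors. If we
rename the color of each $Q_j$ to $j$, the coloring is normal.

\textbf{Width.} We use labels $1,2,3$, one label for each address set, and $2h$
temporary labels. We build every copy of every $H_j$ recursively, so that at the
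end the points of address sets have their address labels and all other points have
label $1$.

To build a copy of $H_j$, we build its three subcopies. The second and third are
not on the spine, so all their points have label $1$. We rename this label to $2$
and to $3$, respectively, and take the union of the three subcopies. Now $Y_2$ and
$Y_3$ are label classes, and $Y_1$ is the union of class $1$ and the address
classes. We add the $2h$ top points with distinct temporary labels. Each new
hyperedge is then a union of label classes, and we add it. Finally, we rename $2$
and $3$ to $1$. We rename each temporary label to the appropriate address label if
the copy is on the spine, and to $1$ otherwise.
\end{proof}

\subsection{The reduction}

Let $\phi$ be a 3-CNF formula with $N$ variables and $M=O(N^3)$ clauses, each with
exactly three literals, not necessarily distinct. Choose $\ell\in[N]$, and let
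$m=\lceil N/\ell\rceil$ and $k=2m+3$. After adding unused variables, we name the
variables $x_{i,j}$ for $i\in[\ell]$ and $j\in[m]$. The \emph{color of the
literal} $x_{i,j}$ is $2j$, and that of $\neg x_{i,j}$ is $2j-1$. The three
remaining colors are $\delta_a=2m+a$ for $a\in[3]$.

We build a hypergraph $H(\phi)$ by adding the following gadgets to a $k$-palette.

\begin{description}
\item[Pinned points.] A point \emph{pinned to} $\gamma\in[k]$ is a new point $z$
together with the hyperedge $\{z\}\cup F_\gamma$.

\item[Blockers.] For $L\subseteq[k]$, a blocker $B_L$ consists of two new points
pinned to $\gamma$ for each $\gamma\in[k]\setminus L$. Every occurrence of $B_L$
below denotes a new blocker.

\item[Variable gadgets.] For each variable $x_{i,j}$ we add a point $p_{i,j}$ and
the hyperedge $\{p_{i,j}\}\cup B_{\{2j-1,2j\}}$. We let
$W_i=\{p_{i,j}:j\in[m]\}$.

\item[Clause gadgets.] Consider a clause. For $a\in[3]$, let $x_{i_a,j_a}$ be the
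variable of its $a$-th literal, and let $\gamma_a$ be the color of that literal.
We add three points $y_1,y_2,y_3$ and the hyperedges
\begin{align}
&\{y_a\}\cup B_{\{\gamma_a,\delta_a\}} &&\text{for } a\in[3],\label{e:list}\\
&\{y_a\}\cup W_{i_a}\cup F_{\gamma_a} &&\text{for } a\in[3],\label{e:read}\\
&\{y_1,y_2,y_3\}\cup B_{\{\delta_1,\delta_2,\delta_3\}}.\label{e:or}
\end{align}
\end{description}

Intuitively, the set $W_i$ occupies one label and stores the values of $m$
variables. Hyperedge \eqref{e:read} reads one of these values, while
$F_{\gamma_a}$ hides all the others.

\begin{lemma}\label{lem:correct}
The formula $\phi$ is satisfiable if and only if $H(\phi)$ has a conflict-free
$k$-coloring.
\end{lemma}

\begin{proof}
We use two observations. First, if the palette is colored normally and $Z$ is
disjoint from it, then $Z\cup F_\gamma$ is served exactly when $\gamma$ appears
exactly once in $Z$. In particular, the hyperedge of a point pinned to $\gamma$ is
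served exactly when the point has color $\gamma$. Second, if all pinned points
have their prescribed colors and $Z$ is disjoint from $B_L$, then $Z\cup B_L$ is
served exactly when some color of $L$ appears exactly once in $Z$.

$\Rightarrow$) Take a satisfying assignment. Give the palette a normal
conflict-free coloring, and give the pinned points their prescribed colors. Give
$p_{i,j}$ the color of the true literal of $x_{i,j}$. In a clause gadget, give
$y_a$ color $\delta_a$ if the $a$-th literal is true, and color $\gamma_a$
otherwise. The hyperedges of the pinned points, those of the variable gadgets, and
the hyperedges \eqref{e:list} are served. The color $\gamma_a$ appears once in
$W_{i_a}$ if the literal is true, and not at all otherwise. It therefore appears
exactly once in $\{y_a\}\cup W_{i_a}$, and \eqref{e:read} is served. Finally, some
literal of the clause is true, and its color $\delta_a$ serves \eqref{e:or}.

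$\Leftarrow$) Take a conflict-free $k$-coloring, and permute the colors so that it
is normal on the palette. Then all pinned points have their prescribed colors, and
each $p_{i,j}$ has color $2j-1$ or $2j$. We set $x_{i,j}$ to true if this color is
$2j$, and to false otherwise. Consider a clause. By \eqref{e:list} and
\eqref{e:or}, some $y_a$ has color $\delta_a$. By \eqref{e:read}, the color
$\gamma_a$ then appears in $W_{i_a}$, where only $p_{i_a,j_a}$ can have it. So the
$a$-th literal is true.
\end{proof}

\begin{lemma}\label{lem:width}
If the palette has (linear) width $p$, then its construction can be extended by
$N^{O(1)}$ operations to a (linear) $(p+\ell+6)$-construction of $H(\phi)$.
\end{lemma}

\begin{proof}
We leave the labels of the palette unchanged, so every $F_\gamma$ remains a union
of label classes. We use one new label for each $W_i$, three working labels, and
labels called \emph{pin}, \emph{block}, and \emph{done}.

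To add a hyperedge $Z\cup B_L$, where $Z$ is a union of working classes, we create
the points of $B_L$ one at a time. Each is added with label \emph{pin}, receives
its own hyperedge, and is renamed to \emph{block}. We then add $Z\cup B_L$ and
rename \emph{block} to \emph{done}.

We first create each $p_{i,j}$ with a working label, add its hyperedge, and rename
it to the label of $W_i$. Then, for each clause, we create $y_1,y_2,y_3$ with the
three working labels, add the hyperedges \eqref{e:list}--\eqref{e:or}, and rename
the working labels to \emph{done}. This takes $O((N+M)k)$ operations, none of
which is a disjoint union.
\end{proof}

\begin{theorem}\label{thm:lb}
Assume the ETH. Then neither the full nor the partial version of \cfon\ on
bipartite graphs can be solved
\begin{enumerate}
\item[(a)] in time $2^{2^{o(w)}}n^{o(w)}$, given a $w$-expression;
\item[(b)] in time $2^{o(w^2)}n^{O(1)}$, given a linear $w$-expression.
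\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:graph} and~\ref{lem:correct}, $\phi$ is satisfiable if and only
if $(G(H(\phi)),k)$ is a yes-instance, for either version. Lemmas~\ref{lem:graph}
and~\ref{lem:width} provide an expression with $w=p+\ell+9$ labels.

For (a), let $\ell=\lceil\log N\rceil$ and use the palette of
Lemma~\ref{lem:palette2}. Then $k=O(N/\log N)$ and $w=\Theta(\log N)$. The size of
the graph and the time to construct it are $2^{O(N/\log N)}$. The supposed
algorithm would decide $\phi$ in time $2^{N^{o(1)}}\cdot2^{o(N)}=2^{o(N)}$.

For (b), let $\ell=\lceil\sqrt N\,\rceil$ and use the palette of
Lemma~\ref{lem:palette1}. Then $k=O(\sqrt N)$ and $w=\Theta(\sqrt N)$, the
expression is linear, and the construction takes polynomial time. The supposed
algorithm would again decide $\phi$ in time $2^{o(N)}$.
\end{proof}

With closed neighborhoods, the vertex that represents a hyperedge can serve
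itself. We can prevent this by replacing it with a graph that needs more than $k$
colors. By Theorem~\ref{thm:sqrt}, any such graph with $O(\log k)$ labels is too
large for the proof of (a). The proof of (b) can be adapted, although the
expression is no longer linear.

\begin{theorem}\label{thm:lbclosed}
Assume the ETH. Then neither the full nor the partial version of \cfcn\ can be
solved in time $2^{o(w^2)}n^{O(1)}$, given a $w$-expression.
\end{theorem}

\begin{proof}
Fix $\varepsilon\in(0,1)$ and let $N$ be large. Let
$\ell=\lceil\sqrt N/\varepsilon\rceil$, so that $5\le k=O(\varepsilon\sqrt N)$,
and use the palette of Lemma~\ref{lem:palette1}. Let $H$ be $H(\phi)$ with an
additional singleton hyperedge for every point. This does not change the
conflict-free colorings and costs at most one extra label.

The graph $J=G_{k+2}$ of Lemma~\ref{lem:known} has $2^{O(k^2)}$ vertices and
satisfies $\chi^*_{CN}(J)>k$. Obtain $G'$ from $G(H)$ by replacing the vertex of
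each hyperedge $e$ with a copy $J_e$ of $J$, completely joined to the points of
$e$. Substituting the $3$-expression of $J$ into the expression of $G(H)$ gives an
expression of $G'$ with $O(\sqrt N/\varepsilon)$ labels.

Suppose that $H$ has a conflict-free $k$-coloring. For each hyperedge $e$, fix a
color that appears exactly once in $e$, and color all of $J_e$ with a different
color from $\{1,2\}$. Give each pendant vertex a color from $\{3,4\}$ that differs
from the color of its point. The closed neighborhoods of the vertices of $J_e$ are
served by the color fixed for $e$. Those of a point and of its pendant vertex are
served by the color of the pendant vertex. Hence $\chi_{CN}(G')\le k$.

Conversely, suppose that a partial $k$-coloring serves all closed neighborhoods of
$G'$. For each $e$ there is a vertex $v$ of $J_e$ such that $N[v]\cap V(J_e)$ is
not served. A color that appears exactly once in $N[v]$ must therefore appear
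exactly once in $e$. So all hyperedges are served, and the singleton hyperedges
ensure that all points are colored.

The graph $G'$ has size $2^{O(\varepsilon^2N)}N^{O(1)}$ and can be built within
the same time bound. The supposed algorithm would thus decide $\phi$ in time
$2^{o(N)+O(\varepsilon^2N)}$, where the constant in the $O(\cdot)$ does not depend
on $\varepsilon$. For small enough $\varepsilon$ this contradicts the ETH.
\end{proof}

\section{Conclusions}

Conflict-free coloring is FPT parameterized by clique-width, even though this
parameter does not bound the number of colors. For open neighborhoods, and under
the ETH, the optimal dependence is $2^{2^{\Theta(w)}}$ for clique-width and
$2^{\Theta(w^2)}$ for linear clique-width.

For closed neighborhoods our bounds do not match: the exponent lies between $w^2$
and $w^4$. Improving the dependence on $r$ in Theorem~\ref{thm:sqrt} would
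immediately improve the algorithm. It would also be interesting to find the
optimal dependence on rank-width. Since $\cw(G)\le2^{\rw(G)+1}-1$ \cite{OS06}, our
results show that all four problems are FPT for this parameter, but passing through
clique-width costs an additional exponential.

\end{document}
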